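\documentstyle[preprint,prb,aps]{revtex}
\tightenlines
\begin{document}
\draft
\title{Exact limits on the far-infrared strength of nanoscopic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We have determined how the far-infrared oscillator strength of a quantum
ring can be shared between its azimuthal and radial modes. For one
electron in any circular potential convex in $r^2$, the radial modes take
at most one half of the $f$-sum rule below the first ground state
transition, and at most one quarter in the anticyclotron polarization at
any magnetic field. Both constants are optimal. A second bound involves
only two peak energies. It shows that no one-electron ring of this class
can yield both the energies and the intensities reported for
self-assembled InAs rings. For $N$ Coulomb-interacting electrons in a
narrow parabolic ring we prove that the radial share is
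$1/2-3\hbar/(4m\omega_0R_0^2)+O(\omega_0^{-3/2})$, where the first two
terms do not depend on $N$, the interaction or the field.

\end{abstract}
\narrowtext
\section*{}

Self-assembled InAs rings charged with one or two electrons display, in a
perpendicular magnetic field $(B)$, a far-infrared (FIR) spectrum with two
sets of resonances\cite{Lor00}. The lower set is ascribed to azimuthal
transitions, which conserve the radial quantum number $n$, and the upper
set to radial, $\Delta n$= 1 transitions. Emperador et al\cite{Emp00}
accounted for most of the peak energies within time-dependent local-spin
density theory. However, they found only about 10\% of the oscillator
strength in the upper set, whereas the measured strengths are comparable.

This discrepancy has since been studied one potential at a time. It
survives exact diagonalization\cite{Hu00}. Puente and Serra\cite{Pue01}
showed that a higher central barrier strengthens the radial mode, but none
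of their three barriers described all the data, and they proposed that the
sample is a mixture of two kinds of rings. Three-dimensional calculations
led to the same proposal\cite{Pla04}. Such calculations cannot tell
whether an untried potential would succeed. The model-independent
inequalities of Bertlmann and Martin\cite{Ber80}, still in use for
reconstructing potentials\cite{Plo26}, limit the strength of the lowest
transition from above, whereas here it has to be limited from below.

In this paper we obtain such limits. Our purpose is, first, to settle the
one-electron problem at once for a class of potentials that contains the
usual two-dimensional ring models, and second, to find the share of the
radial mode for interacting electrons without resorting to a density
functional. To our knowledge, the lower bound in Eq. (\ref{main}) and
Eqs. (\ref{half})-(\ref{narrow}) below are new.

We use units in which $\hbar=2m=1$, with $m$ the effective mass, and write
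the cyclotron frequency as $\omega_c=4b\ge0$. The Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\left[(-i\nabla_i+{\bf A}_i)^2+V(r_i)\right]+W\,,\qquad
W=\sum_{i<j}\frac{e^2}{\epsilon\,|{\bf r}_i-{\bf r}_j|}\,,
\label{ham}
\end{equation}
with ${\bf A}=b\,r\,\hat{\theta}$, plus the spin Zeeman term, which is
bounded and commutes with every operator used below. A state $|k\rangle$
lying $\omega_k$ above the ground state (gs) has oscillator strength
\begin{equation}
f_k=\frac{\omega_k}{4N}\sum_\pm|\langle k|D_\pm|0\rangle|^2\,,\qquad
D_\pm=\sum_i r_i\,e^{\pm i\theta_i}\,,\qquad \sum_kf_k=1\,.
\label{fdef}
\end{equation}

We call a ring {\it convex} if $V$ is a convex function of $s=r^2$ that
tends to infinity with $s$. For smooth $V$, convexity means that
$r^{-1}dV/dr$ is nondecreasing. The displaced parabola\cite{Cha94}
\begin{equation}
V(r)=\frac12\,m\,\omega_0^2\,(r-R_0)^2
\label{par}
\end{equation}
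used in Refs. \onlinecite{Lor00,Emp00} is convex. So are the Tan-Inkson
potential\cite{Tan96}, the parabolic dot with a repulsive gaussian
center\cite{Hal96}, the hard-wall annulus, and the three potentials of
Puente and Serra\cite{note}.

For one electron, let $l$ be minus the orbital angular momentum. The single
particle (sp) energies are $\varepsilon_{nl}-2bl$, where
$\varepsilon_{nl}=\varepsilon_{n,-l}$ are the eigenvalues of
\begin{equation}
h_l=-\frac1r\frac{d}{dr}\,r\frac{d}{dr}+\frac{l^2}{r^2}+U\,,\qquad
U=V+b^2s\,.
\end{equation}
Hence the gs has $n$= 0 and $l\ge0$. Notice that $U$ is convex in $s$ at
any field. We denote by $u_l>0$ the $n$= 0 orbital, normalized with
$r\,dr$, and by $\langle\cdots\rangle_l$ the averages in it. We also set
$\Delta_l=\varepsilon_{0,l+1}-\varepsilon_{0l}$ and
$d_l=\int u_{l+1}u_l\,r^2dr$.

Our first result is that in every convex ring, for all $B$ and $l\ge0$,
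\begin{equation}
2l+1\;\le\;\Delta_l\,d_l^2\;\le\;2l+2\,.
\label{main}
\end{equation}
The upper bound is the familiar sum rule inequality\cite{Ber80}. Let
$f_{\rm rad}$ be the total strength of the $\Delta n\ge1$ transitions, and
$f^{\uparrow}_{\rm rad}$ and $f^{\downarrow}_{\rm rad}$ its
$l\to l+1$ (anticyclotron) and $l\to l-1$ parts. The lower bound implies
\begin{equation}
f_{\rm rad}\le\frac12\quad(l=0)\,,\qquad
f^{\uparrow}_{\rm rad}\le\frac14\quad(l\ge0)\,,\qquad
f^{\downarrow}_{\rm rad}\ge\frac14\quad(l\ge1)\,,
\label{half}
\end{equation}
where $l$ refers to the gs.

The second result ties the strength to the peak energies. While the gs has
$l$= 0, the $\Delta n$= 0 and 1 lines are doublets,
$\omega_L\pm\omega_c/2$ and $\omega_H\pm\omega_c/2$, with centers
$\omega_L=\Delta_0$ and $\omega_H=\varepsilon_{11}-\varepsilon_{00}$. In
every convex ring
\begin{equation}
f_{\rm rad}\le(1-t)\left(1+\frac{t^2}{2}\right)\,,\qquad
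t=\sqrt{\frac{2\,\omega_L}{\omega_H-\omega_L}}\,.
\label{trade}
\end{equation}
The right-hand side decreases with $t$, and improves on 1/2 when
$\omega_L/\omega_H>0.14$. It vanishes at $\omega_H=3\omega_L$, which is
the case of the parabolic dot, and is negative beyond.

The third result concerns the full Hamiltonian (\ref{ham}) with the
potential (\ref{par}). Now $n$ is not a good quantum number, and we define
$f_{\rm rad}$ as the strength above $\omega_0/2$. For any fixed $N$,
$R_0>0$, $B$ and $e^2/\epsilon\ge0$, and for any gs,
\begin{equation}
f_{\rm rad}=\frac12-\frac{3\hbar}{4\,m\,\omega_0R_0^2}
+O(\omega_0^{-3/2})\qquad{\rm as}\quad\omega_0\to\infty\,.
\label{narrow}
\end{equation}
The limit 1/2 is expected, since a narrow ring has one stiff and one soft
direction. What Eq. (\ref{narrow}) adds is that the limit is approached
from below, at a rate that electron correlations do not change.

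To derive Eq. (\ref{main}) we may take $U$ smooth in $s$, and linear for
large $s$. The orbitals then have gaussian tails, and all boundary terms
below vanish. Any other convex $U$, singular cores and hard walls included,
is an increasing limit of such potentials. In this limit the levels, the
orbitals and their moments converge, because the orbitals share a gaussian
bound, and our inequalities are preserved. A prime will denote $d/ds$.

Write $u_l=r^lw(s)$ and $p=-2w'/w$. We first show that $p$ is
nondecreasing. This property is known from the theory of level
ordering\cite{Bau85}, and we include a short proof. The radial equation
reads
\begin{equation}
2sp'=sp^2-2(l+1)\,p-U+\varepsilon_{0l}\,.
\end{equation}
Suppose that $p'(s_0)<0$ at some $s_0>0$, and let $c=p(s_0)$. The function
$Z=U-\varepsilon_{0l}-c^2s+2(l+1)c$ is convex, and
$Z(s_0)=-2s_0p'(s_0)>0$. Moreover,
\begin{equation}
Y\equiv s^{l+1}w\,e^{-cs/2}(p-c)\qquad{\rm obeys}\qquad
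Y'=-\frac12\,s^lw\,e^{-cs/2}Z\,.
\end{equation}
Since $Y(0)=Y(s_0)=0$, $Z$ is negative somewhere in $(0,s_0)$. By
convexity it is then positive for all $s>s_0$, where $Y$ is therefore
negative and decreasing. If $c>0$, this contradicts $Y(\infty)=0$. If
$c\le0$, it gives $p<0$ for $s>s_0$, and $u_l$ is not normalizable. Thus
$p'\ge0$.

Next let $u=u_l$, $v=u_{l+1}$, $g=v/u$ and $\kappa=d\ln g/d\ln r$. The
radial equations for $u$ and $v$, together with $r\,du/dr=(l-sp)u$, yield
\begin{eqnarray}
\frac{d}{dr}\,(uv\kappa)&=&r\,uv\left(\frac{2l+1}{r^2}-\Delta_l\right)\,,
\label{w1}\\
\frac{d}{dr}\,[\,r\,uv\,(1-\kappa)]&=&r^2\,uv\,(\Delta_l-2p)\,.
\label{w2}
\end{eqnarray}
In each equation the function being differentiated vanishes at $r$= 0 and
at infinity, and the right-hand side changes sign at most once, from
positive to negative. Both functions are thus nonnegative, that is,
\begin{equation}
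0\le\kappa\le1\,.
\label{kap}
\end{equation}
Estimates of this type also appear in the study of eigenvalue
ratios\cite{Ash92}.

Let ${\cal E}$ denote the average with weight proportional to $uv\,r\,dr$.
Integration of Eq. (\ref{w1}) gives the first of the identities
\begin{equation}
\Delta_l=(2l+1)\,{\cal E}[r^{-2}]\,,\qquad
d_l^2=\frac{{\cal E}[r]^2}{{\cal E}[g]\,{\cal E}[g^{-1}]}\,,
\label{ids}
\end{equation}
and the second expresses the normalization of $u$ and $v$. The product
${\cal E}[g]\,{\cal E}[g^{-1}]$ is the average of
$\cosh[\ln g(r_1)-\ln g(r_2)]$ over two independent radii. By
Eq. (\ref{kap}), $|\ln g(r_1)-\ln g(r_2)|\le|\ln r_1-\ln r_2|$, so this
product cannot exceed ${\cal E}[r]\,{\cal E}[r^{-1}]$. Using the Schwarz
inequality twice,
\begin{equation}
\frac{\Delta_l\,d_l^2}{2l+1}\ge
\frac{{\cal E}[r^{-2}]\,{\cal E}[r]}{{\cal E}[r^{-1}]}\ge
{\cal E}[r^{-1}]\,{\cal E}[r]\ge1\,,
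\end{equation}
which is the lower bound in Eq. (\ref{main}).

Let $d_{n\pm}$ be the matrix element of $r$ between $u_l$ and the orbital
$(n,l\pm1)$, and $\delta_{n\pm}=\varepsilon_{n,l\pm1}-\varepsilon_{0l}$.
The corresponding line has strength $(\delta_{n\pm}\mp2b)\,d_{n\pm}^2/4$.
Closure, applied to $(h_{l\pm1}-\varepsilon_{0l})\,ru_l$, gives
\begin{equation}
\sum_nd_{n\pm}^2=\langle s\rangle_l\,,\qquad
\sum_n\delta_{n\pm}\,d_{n\pm}^2=2\pm2l\,.
\label{sums}
\end{equation}
As all $\delta_{n+}$ are positive, the upper bound in Eq. (\ref{main})
follows. Removing the $n$= 0 terms we get
\begin{eqnarray}
4f^{\uparrow}_{\rm rad}&=&2l+2-\Delta_ld_l^2
-2b\,(\langle s\rangle_l-d_l^2)\,,\\
4f^{\downarrow}_{\rm rad}&=&2-2l+\Delta_{l-1}d_{l-1}^2
+2b\,(\langle s\rangle_l-d_{l-1}^2)\qquad(l\ge1)\,,
\end{eqnarray}
where both parentheses are nonnegative by Eq. (\ref{sums}). For $l$= 0 the
terms in $b$ cancel between the two polarizations, and
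$f_{\rm rad}=1-\Delta_0d_0^2/2$. Equation (\ref{half}) now follows from
Eq. (\ref{main}).

The constants cannot be improved. For $U=s+a^2/s$ one has
$u_l\propto r^{\mu_l}e^{-s/2}$ with $\mu_l=(l^2+a^2)^{1/2}$, and
\begin{equation}
\Delta_ld_l^2=2\,(\mu_{l+1}-\mu_l)\,
\frac{\Gamma^2[(\mu_l+\mu_{l+1}+3)/2]}
{\Gamma(\mu_l+1)\,\Gamma(\mu_{l+1}+1)}\,.
\end{equation}
This equals $2l+2$ at $a$= 0 and tends to $2l+1$ as $a\to\infty$.

Two other consequences of Eq. (\ref{main}) are worth noting. Independent
electrons filling the $n$= 0 levels with $|l|\le L$ have a $\Delta n$= 0
share $\Delta_Ld_L^2/(4L+2)$, which is again at least 1/2. Besides, the sp
levels $l$ and $l+1$ cross when $\Delta_l=2b$. The flux through a circle of
radius $d_l$, which is $b\,d_l^2$ flux quanta, then lies between $l+1/2$
and $l+1$ quanta, whatever the width of the ring.

We now derive Eq. (\ref{trade}). In the variable $s$ the probability
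density is $\rho_l=u_l^2/2$, and $(s\rho_l)'=(l+1-sp)\,\rho_l$. We need the
inequality
\begin{equation}
T_l(s)\equiv\int_s^\infty(x-\langle s\rangle_l)\,\rho_l(x)\,dx
\;\le\;\frac{\langle s\rangle_l}{l+1}\,s\,\rho_l(s)\,.
\label{tail}
\end{equation}
The right-hand side minus the left-hand side vanishes at zero and at
infinity, and has derivative $s\rho_l\,[1-p\langle s\rangle_l/(l+1)]$.
Since $p$ is nondecreasing, the argument that led to Eq. (\ref{kap})
proves Eq. (\ref{tail}).

The variance of any function $\eta(s)$ obeys the known
inequality\cite{Kla85}
\begin{equation}
\langle\eta^2\rangle_l-\langle\eta\rangle_l^2
=\int\!\!\int_{x<z}[\eta(z)-\eta(x)]^2\rho_l(x)\rho_l(z)\,dx\,dz
\le\int T_l\,\eta'^{\,2}\,ds\,,
\end{equation}
which results from $[\eta(z)-\eta(x)]^2\le(z-x)\int_x^z\eta'^{\,2}ds$.
Take $l$= 1, and let $\eta$ be the ratio of the $n$= 1 orbital to $u_1$.
Its variance is 1, and
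$4\langle s\eta'^{\,2}\rangle_1=\varepsilon_{11}-\varepsilon_{01}
=\omega_H-\omega_L$. With Eq. (\ref{tail}) we obtain
\begin{equation}
\omega_H-\omega_L\ge\frac{8}{\langle s\rangle_1}\,,\qquad{\rm or}\qquad
y_1\ge4t^2\,,
\label{gap}
\end{equation}
where we have introduced $y_l=\omega_L\langle s\rangle_l$ for $l$= 0 and 1.

It remains to compare $y_1$ with $y_0$. For $g=u_1/u_0$ we have
$\rho_1=g^2\rho_0$ and $s\,(g^2)'=\kappa g^2\ge0$. An integration by parts
and Eq. (\ref{tail}) give
\begin{equation}
\langle s\rangle_1-\langle s\rangle_0=\int T_0\,(g^2)'\,ds
\le\langle s\rangle_0\,\langle\kappa\rangle_1\,.
\end{equation}
On the other hand, multiplying Eq. (\ref{w1}) for $l$= 0 by $sg$ and
integrating by parts,
\begin{equation}
y_1=\langle(1+\kappa)^2\rangle_1\ge(1+\langle\kappa\rangle_1)^2\,.
\end{equation}
Therefore $y_1\le y_0\,(1+\langle\kappa\rangle_1)\le y_0\sqrt{y_1}$, and
Eq. (\ref{gap}) yields $y_0\ge\sqrt{y_1}\ge2t$. Finally, by
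Eq. (\ref{sums}) and $\delta_{n+}\ge\omega_H$ for $n\ge1$,
\begin{equation}
2-2t\ge2-y_0=\sum_{n\ge1}(\delta_{n+}-\omega_L)\,d_{n+}^2
\ge\left(1-\frac{\omega_L}{\omega_H}\right)2f_{\rm rad}\,.
\end{equation}
As $1-\omega_L/\omega_H=(1+t^2/2)^{-1}$, this is Eq. (\ref{trade}).

We turn to the interacting ring. In our units
$V=\omega_0^2(r-R_0)^2/4$, and its radial width is
$\sigma=\omega_0^{-1/2}$. Constants $C$ and error terms may depend on $N$,
$R_0$, $B$ and $e^2/\epsilon$, but not on $\omega_0$. Let $\Psi$ be a gs of
energy $E$. Let $K_r$, $K_\theta$ and $\langle V\rangle$ be its radial
kinetic, azimuthal kinetic (including ${\bf A}$) and confinement energies
per electron. We fix a smooth function $0\le\chi(r)\le1$ equal to 0 for
$r\le R_0/4$ and to 1 for $r\ge R_0/2$.

We begin with the radial distribution. For large $\omega$ and any
$\psi(r)$,
\begin{equation}
\int\left[\left|\frac{d\psi}{dr}\right|^2
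+\frac{\omega^2}{4}(r-R_0)^2|\psi|^2\right]r\,dr
\ge\left(\frac{\omega}{2}-C\right)\int|\psi|^2\,r\,dr\,.
\label{osc}
\end{equation}
Indeed, a smooth partition of unity splits $\psi$ into pieces living in
$r<R_0/2$ and $r>R_0/4$, at a bounded energy cost\cite{Cyc87}. In the first
piece the potential exceeds $\omega/2$. In the second, passing to
$\sqrt r\,\psi$ leaves a one-dimensional oscillator plus the bounded term
$-1/(4r^2)$.

Conversely, a Slater determinant of orbitals with radial part
$r^{-1/2}\chi\,e^{-\omega_0(r-R_0)^2/4}$, placed in $N$ separated angular
sectors, shows that $E\le N\omega_0/2+C$. Together with Eq. (\ref{osc})
for $\omega=\omega_0$, this gives
\begin{equation}
K_\theta\le C\,,\qquad\langle W\rangle\le C\,,\qquad
K_r+\langle V\rangle=\omega_0/2+O(1)\,.
\label{apr}
\end{equation}
Applying Eq. (\ref{osc}) with $\omega=(1\pm\sigma)\,\omega_0$ and
subtracting the last relation, we find
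$(\pm2\sigma+\sigma^2)\langle V\rangle\ge\pm\sigma\omega_0/2-C$. Hence
$\langle V\rangle$ and $K_r$ both equal $\omega_0/4+O(\sigma^{-1})$.

The tails of $\Psi$ are controlled by Agmon's method\cite{Agm82}. The
function $\phi=\omega_0\sum_i(r_i-R_0)^2/8$ satisfies
$\sum_iV(r_i)=2\omega_0\phi$ and $|\nabla\phi|^2=\omega_0\phi/2$. The
identity $\langle e^\phi\Psi|H-E|e^\phi\Psi\rangle
=\int|\nabla\phi|^2e^{2\phi}|\Psi|^2$, used first with $\phi$ truncated,
gives
\begin{equation}
\|(\nabla+i{\bf A})\,e^\phi\Psi\|^2
+\omega_0\int\left(\frac32\,\phi-C\right)e^{2\phi}|\Psi|^2\le0\,.
\end{equation}
Thus $\int e^{2\phi}|\Psi|^2\le C$, and the first term is at most
$C\omega_0$. It follows that $\langle|r-R_0|^3\rangle=O(\sigma^3)$, and
that configurations with some $r_i<R_0/2$ make an exponentially small
contribution to the norms of $\Psi$ and $\nabla\Psi$.

The virial theorem and Eq. (\ref{apr}) give
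$\langle r\,dV/dr\rangle=2K_r+O(1)$. Since
$r\,dV/dr=2V+\omega_0^2R_0(r-R_0)/2$, we conclude that
\begin{equation}
\langle r-R_0\rangle=O(\sigma^3)\,,\qquad
\langle(r-R_0)^2\rangle=\sigma^2+O(\sigma^3)\,.
\label{mom}
\end{equation}

Consider now the operators $G_\pm=\sum_i\chi(r_i)\,e^{\pm i\theta_i}$ and
their moments
$M_j=\sum_k\omega_k^j\sum_\pm|\langle k|G_\pm|0\rangle|^2$. The first
moment is a double commutator to which $W$ does not contribute. Expanding
$r^{-2}$ about $R_0$ and using Eq. (\ref{mom}),
\begin{equation}
\frac{R_0^2M_1}{4N}=\frac{R_0^2}{2}
\left\langle\left(\frac{d\chi}{dr}\right)^2+\frac{\chi^2}{r^2}\right\rangle
=\frac12+\frac{3\sigma^2}{2R_0^2}+O(\sigma^3)\,.
\label{m1}
\end{equation}

We next show that $M_3=O(\sigma^{-1})$, treating this moment as a
deformation energy in the usual way\cite{Lip89}. It is enough to consider
$\Phi=\sum_i\gamma({\bf r}_i)$ with $\gamma=\chi\cos\theta$ or
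$\chi\sin\theta$. Writing $\vec\xi=\nabla\gamma$,
\begin{equation}
[H,\Phi]=-2\,(X+iP)\,,\qquad
X=\sum_i\Big(\vec\xi_i\cdot\nabla_i+\frac12\nabla_i\cdot\vec\xi_i\Big)\,,
\qquad P=\sum_i\vec\xi_i\cdot{\bf A}_i\,.
\end{equation}
If $Q$ is the nonnegative quadratic form of $H-E$, the third moment of
$\Phi$ is $4\,Q[(X+iP)\Psi]\le8\,Q[X\Psi]+8\,Q[P\Psi]$. The last form is
$Q[P\Psi]=\langle|\nabla P|^2\rangle=O(1)$. For the other, let
$\Psi_\tau=e^{\tau X}\Psi$, the state obtained by carrying all electrons
along the flow of $\vec\xi$. We have $Q[\Psi_\tau-\Psi]=Q[\Psi_\tau]$, and
$(\Psi_\tau-\Psi)/\tau\to X\Psi$. Since $Q$ is lower semicontinuous,
\begin{equation}
Q[X\Psi]\le\frac12\,\frac{d^2}{d\tau^2}
\langle\Psi_\tau|H|\Psi_\tau\rangle\Big|_{\tau=0}\,.
\label{sec}
\end{equation}

To estimate this derivative we use the displaced positions as integration
variables, so that $\tau$ appears only in the coefficients. For
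$r\ge R_0/2$ the field $\vec\xi$ is tangential, and the flow is
$(r,\theta)\to(r,\Theta)$. There the one-body energy density of each
electron is
\begin{equation}
\left|\partial_r\Psi+(\partial_r\Theta)\,\partial_\theta\Psi
+\alpha\Psi\right|^2
+\left|\frac{\partial_\theta\Theta}{r}\,\partial_\theta\Psi
+(\beta+ibr)\Psi\right|^2+V|\Psi|^2\,,
\end{equation}
where $\alpha$ and $\beta$ are the polar components of
$\frac12\nabla\ln\partial_\theta\Theta$. The first two $\tau$-derivatives
of $r\,\partial_r\Theta$, $\partial_\theta\Theta$, $\alpha$ and $\beta$ are
$O(r^{-2})$ and do not depend on $\omega_0$. The two large terms,
$|\partial_r\Psi|^2$ and $V|\Psi|^2$, have coefficients independent of
$\tau$. By Eq. (\ref{apr}) and the Schwarz inequality, this region
contributes to Eq. (\ref{sec}) at most $C(1+\sqrt{K_r})=O(\sigma^{-1})$.

The disk $r<R_0/2$ is mapped onto itself, and $\vec\xi$ vanishes near the
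cusp of $V$ at the origin. Its contribution is bounded by
$C\int(|\nabla\Psi|^2+\omega_0^2|\Psi|^2)$ over the disk, and is
exponentially small. Lastly, the flow, its inverse and their
$\tau$-derivatives are Lipschitz maps, so the second derivative of each
Coulomb term is at most a constant times that term. The interaction thus
adds at most $C\langle W\rangle=O(1)$. This proves that
$M_3=O(\sigma^{-1})$.

The link with the FIR spectrum is the equation of motion of the dipole. The
Coulomb forces cancel in it, as in the generalized Kohn
theorem\cite{Mak90}, leaving
\begin{equation}
(\omega_0^2-\omega_k^2\pm\omega_c\omega_k)\,\langle k|D_\pm|0\rangle
=\omega_0^2R_0\,\langle k|F_\pm|0\rangle\,,\qquad
F_\pm=\sum_ie^{\pm i\theta_i}\,.
\end{equation}
For $\omega_k\le\omega_0/2$ this gives
$\langle k|D_\pm|0\rangle=R_0\langle k|F_\pm|0\rangle\,
[1+O(\sigma^4(1+\omega_k^2))]$, uniformly in $k$. The norm of
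$(F_\pm-G_\pm)\Psi$ is exponentially small, so $F_\pm$ may be replaced by
$G_\pm$ in the sum over these states. The remaining states contribute to
$M_1$ at most $4\sigma^4M_3$. Therefore
\begin{equation}
1-f_{\rm rad}=\frac{R_0^2M_1}{4N}+O[\sigma^4(M_1+M_3)]
=\frac12+\frac{3\sigma^2}{2R_0^2}+O(\sigma^3)\,.
\end{equation}
Restoring $\sigma^2=\hbar/(2m\omega_0)$, this is Eq. (\ref{narrow}).

Let us now compare with experiment. In Ref. \onlinecite{Lor00} the upper
doublet is centered at 20 meV, and the lower mode extrapolates to about
7 meV at $B$= 0. These values refer to $N$= 2, and the $N$= 1 positions are
reported to be very similar. An independent, strictly one-electron value of
$\omega_L$ comes from the capacitance kink at 8.2 T, attributed to the
crossing of the $l$= 0 and 1 levels. At that field $\omega_L=\omega_c/2$,
which is 7.5, 6.8 and 5.9 meV for effective masses of 0.063, 0.07 and
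0.08 $m_e$, respectively.

Taken at face value, 7 and 20 meV give $t>1$, which no convex ring allows.
If we relax them to $\omega_L\ge$ 5.9 meV and $\omega_H\le$ 20 meV,
Eq. (\ref{trade}) gives $f_{\rm rad}<$ 0.13. Allowing $\omega_H$ to reach
23 meV still gives $f_{\rm rad}<$ 0.23. Even a share of one third requires
$\omega_H>4.65\,\omega_L$, which would put the doublet above 27 meV.

We thus see that, for one electron, the weak radial peak of
Ref. \onlinecite{Emp00} cannot be cured by a better choice of radius,
barrier or wall shape within the convex class. That calculation also placed
a radial branch too high, and the two defects are linked: as $\omega_H$ is
lowered towards $3\omega_L$, the strength is forced to zero. If the
measured intensities and the assignment of the peaks are correct, a single
species of convex ring is excluded at the one-electron level. This supports
the mixture proposed in Refs. \onlinecite{Pue01,Pla04}, although it does
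not single it out. We also note that for the $N$= 2 parameters of
Ref. \onlinecite{Emp00} ($R_0$= 14 nm, $\omega_0$= 12.3 meV,
$m$= 0.063 $m_e$), the two explicit terms of Eq. (\ref{narrow}) give
$f_{\rm rad}\sim$ 0.12, close to the 90-10\% share found there. As
$\sigma/R_0\sim$ 0.5, the remainder is not under control in this case, and
the agreement is only indicative.

Finally, we state the limitations of these results. Some condition on the
potential is needed: if a central dot holds the gs and a distant ring holds
the lowest $l$= 1 state, $d_0$ is arbitrarily small and $f_{\rm rad}$
approaches 1. Finite potential steps, as used in Ref. \onlinecite{Pla04},
and noncircular rings are not covered. For interacting electrons we have
proved $f_{\rm rad}<1/2$ only in sufficiently narrow parabolic rings, and
Eq. (\ref{trade}) should not be expected to survive strong correlations. In
a classical two-electron Wigner molecule\cite{Wen96} at $B$= 0, the rigid
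displacements along and across the molecular axis are normal modes, and
each takes one half of the sum rule whatever their frequencies. A
polarization-resolved measurement at $N$= 1 would avoid this complication,
and would test Eqs. (\ref{half}) and (\ref{trade}) with no adjustable
parameter.

\begin{references}
\bibitem{note} The potentials of Ref. \onlinecite{Pue01} coincide with
Eq. (\ref{par}) for $r\ge R_0$. For $r<R_0$ they have
$r^{-1}dV/dr=-m\omega_0^2\,z\,[1+(6\epsilon_b-2)z]$, with $z=1-r/R_0$ and
$\epsilon_b=2V(0)/(m\omega_0^2R_0^2)$. This increases with $r$ if
$\epsilon_b\ge1/4$, and their lowest barrier has $\epsilon_b\sim$ 0.63.
\end{references}

\end{document}
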